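\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{PNT}{Parallel Normal Theorem}
\newtheorem*{SC}{Soul and Submetry Conjectures}
\newtheorem*{PA}{Partial Answer to the Conjectures}
\newtheorem*{SN}{Stable Norm Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{Rigidity of Short Maps in Non-negative Curvature\\
and Souls of Alexandrov Spaces with a Cylindrical End\footnote{
Mathematics Subject Classification (2020): 53C20, 53C23, 53C24.}
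\footnote{Keywords: soul conjecture, Sharafutdinov retraction, submetry, Jacobi field, stable norm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $1$-Lipschitz map from a complete manifold of non-negative sectional curvature to a closed Riemannian manifold. Our main theorem says that if $f$ is a submetry on one non-empty compact subset, then $f$ is a Riemannian submersion everywhere. No regularity is required of the subset, and $f$ need not have a section. The case of an isometric section is Perelman's rigidity theorem. The new ingredient is a theorem on parallel transport of the normal vectors of such a subset. As an application, we obtain a partial answer to the soul and submetry conjectures for Alexandrov spaces: both hold for a space with a cylindrical end, however singular, provided that its soul and its limits at infinity are Riemannian manifolds.
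\end{abstract}

\section{Introduction}

In 1972, Cheeger and Gromoll \cite{CG} showed that a complete open manifold of non-negative sectional curvature contains a closed totally convex submanifold, the {\em soul}, which carries all of its topology. They conjectured that the soul is a point if the curvature is positive somewhere. In 1977, Sharafutdinov \cite{Sh} constructed a {\em short} (that is, $1$-Lipschitz) retraction onto the soul.

In 1994, Perelman \cite{P2} proved the conjecture by showing that this retraction is a Riemannian submersion, and that each normal direction of the soul lies in flat strips. In 2007, Wilking \cite{W} found such flats for all Riemannian submersions in non-negative curvature: they arise from the directions normal to the {\em dual leaves}, the sets swept out by horizontal curves.

Perelman \cite{P1} had also constructed the soul and the retraction for Alexandrov spaces. Recall that a short map $f:X\to Y$ is a {\em submetry} if it maps each closed ball onto the closed ball of the same radius around the image of the center.

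\begin{SC}
Let $X$ be a complete non-compact finite-dimensional Alexandrov space of non-negative curvature. Then the Sharafutdinov retraction is a submetry. If the curvature has a positive lower bound on a non-empty open set, then the soul is a point.
\end{SC}

The second assertion was proved by Li \cite{L} for souls of codimension two, and by Rong and Wang \cite{RW} in dimension four. Perelman's proof does not carry over, because it moves away from the soul in steps whose size depends on an upper curvature bound.

One may try to start from infinity instead, where the space can be much more regular. However, the soul is lost in a limit at infinity. What survives is a short map, together with the set traced out by the rays from the soul. This set has the following property.

\begin{definition}
Let $f:X\to Y$ be a short map. A non-empty compact set $Z\subset X$ is {\em tight} for $f$ if, for all $z\in Z$ and $q\in Y$, there is $z'\in Z$ with
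\[
f(z')=q,\qquad d(z,z')=d(f(z),q).
\]
We write $Z_r$ for the closed $r$-neighborhood of $Z$.
\end{definition}

Throughout, $M$ is a complete connected Riemannian manifold of non-negative sectional curvature, and $N$ is a closed connected Riemannian manifold of dimension $k\ge1$. Manifolds are smooth and have no boundary.

\begin{MT}{\rm (Theorem \ref{main})}
If a short map $f:M\to N$ has a tight set $Z$, then $f$ is a Riemannian submersion, and every $Z_r$ is tight.
\end{MT}

If $f|_Z$ is injective, then $Z$ is a totally geodesic copy of $N$, and the statement follows from Perelman's argument. That argument relies on the fact that normal vectors of a totally geodesic submanifold stay normal under parallel transport. A general tight set need not be totally geodesic, or even a submanifold. Wilking's theorem does not apply to it either, since it presupposes the submersion that we want to find. We therefore need the following result, for which normal vectors are defined in Definition \ref{normal}.

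\begin{PNT}{\rm (Theorem \ref{PNT})}
A normal vector of a tight set stays normal under parallel transport along each horizontal geodesic, and spans with the geodesic a plane of zero curvature.
\end{PNT}

\begin{example}
The curvature assumption in Main Theorem cannot be relaxed. Give $S^2\times S^2$ the warped metric $g_0+\phi^2g_0$, where $g_0$ is the unit metric and $\phi$ is a non-constant function on the first factor with minimum $1$. The projection to the second factor is short, and $\phi^{-1}(1)\times S^2$ is tight, but the projection is not a submetry. If $\phi$ is $C^2$-close to $1$, then the Ricci curvature is positive and the lower sectional curvature bound is close to $0$.
\end{example}

We return to Alexandrov spaces. We say that $X$ has a {\em Riemannian cylindrical end} if the distance spheres around a point of its soul have uniformly bounded diameter, and every pointed Gromov--Hausdorff limit of $(X,y_i)$ with $y_i\to\infty$ is a Riemannian manifold.

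\begin{PA}{\rm (Theorem \ref{soul})}
Both conjectures hold, in all dimensions and codimensions, if $X$ has no boundary, has a Riemannian cylindrical end, and its soul is a Riemannian manifold.
\end{PA}

No open subset of $X$ is assumed to be smooth. For instance, the hypotheses allow the product of a round sphere with a convex surface that is asymptotic to a half-cylinder and has a dense set of vertices. We stress that {\em we do not prove the conjectures in general}; Remark \ref{limit} explains where the method stops.

Our second application needs only a homological assumption. The stable norm $\|a\|$ of a real homology class is the least mass of a closed current representing it (see \cite{F}). Short maps do not increase it.

\begin{SN}{\rm (Theorem \ref{stable})}
Let $M$ be closed and $N$ oriented. If a short map $f:M\to N$ satisfies $\|f_*a\|=\|a\|$ for some non-zero $a\in H_k(M;\R)$, then $f$ is a Riemannian submersion.
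\end{SN}

When $\dim M=k$, this is the familiar Lipschitz--volume rigidity, which needs no curvature assumption (cf.\ \cite{BI}).

In Section \ref{sec:main} we prove Main Theorem, taking Lemma \ref{lift} and Parallel Normal Theorem for granted. Section \ref{sec:index} constructs the horizontal geodesics and compares the index forms of $M$ and $N$ along them. Parallel Normal Theorem is proved in Section \ref{sec:normal}, and the two applications in Section \ref{sec:app}. Geodesics have unit speed. We fix $\ell$ to be one third of the injectivity radius of $N$.

\section{Proof of Main Theorem}\label{sec:main}

Let $Z$ be tight for a short map $f:M\to N$. By Lemma \ref{lift}, every geodesic $\gamma:\R\to N$ has a unique lift to a geodesic in $Z$ through each point of $Z$ over $\gamma(0)$. We call these lifts {\em horizontal geodesics}. Their velocities at $z$ form the unit sphere of a linear subspace $H_z\subset T_zM$.

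\begin{definition}\label{normal}
For $z\in Z$, let $C_z$ be the cone of all limits of $s_i^{-1}\exp_z^{-1}(z_i)$, where $s_i\downarrow0$, $z_i\in Z$, $z_i\to z$ and $f(z_i)=f(z)$. A unit vector $\nu\in T_zM$ is {\em normal} to $Z$ if
\[
\nu\perp H_z,\qquad \la\nu,v\ra\le0\quad\text{for all }v\in C_z.
\]
\end{definition}

By the first variation formula, the initial vector of a shortest geodesic from $Z$ to a point outside $Z$ is normal to $Z$.

Once Parallel Normal Theorem is available, the next lemma follows by Perelman's argument \cite{P2}.

\begin{lemma}\label{step}
Let $\Lambda\ge1$ be an upper bound for the sectional curvature on $Z_1$, and put $\rho:=\min\{\ell,\Lambda^{-1/2}\}$. Then, for each $r\in[0,\rho]$, the set $Z_r$ is tight, and $f(\exp_z r\nu)=f(z)$ for all normal vectors $\nu\in T_zM$.
\end{lemma}

\begin{proof}
We may assume $Z\ne M$. Let $\nu$ be normal at $z$, let $c$ be a horizontal geodesic with $c(0)=z$, and let $\nu(t)$ be the parallel extension of $\nu$ along $c$. Put
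\[
\sigma(t,s):=\exp_{c(t)}s\nu(t),\qquad t\in\R,\quad s\in[0,\rho].
\]
For fixed $t$, the Jacobi field $\partial_t\sigma$ has initial value $c'(t)\perp\nu(t)$ and zero initial derivative. Since $\rho\sqrt\Lambda<\pi/2$, the Rauch--Berger comparison theorem (see \cite{CE}) gives
\begin{equation}\label{berger}
|\partial_t\sigma|\le1,\qquad|\partial_s\sigma|=1,\qquad\partial_t\sigma\perp\partial_s\sigma.
\end{equation}

Let $\varphi(r)$ be the supremum of $d(f(z),f(\exp_zr\nu))$ over all normal vectors. Fix $r,r'\in[0,\rho]$ and a normal vector $\nu$ at $z$. Put $p:=f(\exp_zr\nu)$ and $\delta:=d(p,f(z))\le\ell$. Choose a geodesic $\gamma$ with $\gamma(-\delta)=p$ and $\gamma(0)=f(z)$, and form $\sigma$ along its lift through $z$. By Theorem \ref{PNT}, the vector $\nu(\ell)$ is normal. Hence (\ref{berger}) gives
\begin{align*}
\ell+\delta=d(p,\gamma(\ell))
&\le d(\sigma(0,r),\sigma(\ell,r'))+d(f(\sigma(\ell,r')),\gamma(\ell))\\
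&\le\sqrt{\ell^2+(r-r')^2}+\varphi(r').
\end{align*}
Thus $\varphi(r)-\varphi(r')\le(r-r')^2/2\ell$ for all $r,r'\in[0,\rho]$. It follows that $\varphi$ is constant, so $\varphi=\varphi(0)=0$.

Now each $y\in Z_r\setminus Z$ has the form $\exp_zs\nu$ with $\nu$ normal and $s\le r$. For any geodesic $\gamma$ from $f(y)=f(z)$, the curve $t\mapsto\sigma(t,s)$ starts at $y$, lies in $Z_r$, has speed at most $1$, and is mapped to $\gamma$. Therefore $Z_r$ is tight.
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be tight for a short map $f:M\to N$. Then every $Z_r$ is tight, and $f$ is a Riemannian submersion of class $C^{1,1}$. Moreover, $f$ is constant on every shortest geodesic from $Z$, and there is a plane of zero curvature at each point of $M\setminus Z$.
\end{theorem}

\begin{proof}
Fix $R>0$, and take $\Lambda\ge1$ to be an upper curvature bound on the compact set $Z_{R+1}$. Since $(Z_r)_s=Z_{r+s}$, we can apply Lemma \ref{step} successively to $Z,Z_\rho,Z_{2\rho},\dots$ until we pass the radius $R$. So all $Z_r$ are tight. They exhaust $M$, and hence $f$ is a submetry. A submetry between Riemannian manifolds is a $C^{1,1}$ Riemannian submersion, by Berestovskii and Guijarro \cite{BG}.

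Let $\eta:[0,R]\to M$ be a shortest geodesic from $Z$ to a point $y\notin Z$. For each $r<R$, the vector $\eta'(r)$ is normal to $Z_r$. By Lemma \ref{step}, $f\circ\eta$ is constant. By Theorem \ref{PNT}, $\eta'(r)$ lies in a plane of zero curvature. Letting $r\to R$ gives such a plane at $y$.
\end{proof}

\section{Horizontal Geodesics and Their Index Forms}\label{sec:index}

In this section and the next, $Z$ is a tight set for a short map $f:M\to N$. The curvature assumption is not used until Section \ref{sec:normal}.

\begin{lemma}\label{lift}
The map $f$ is differentiable at each $z\in Z$. The adjoint $L_z:T_{f(z)}N\to T_zM$ of $df_z$ is an isometric embedding, depends continuously on $z$, and satisfies
\begin{equation}\label{exp}
\exp_z(L_z\xi)\in Z,\qquad f(\exp_zL_z\xi)=\exp_{f(z)}\xi
\end{equation}
for all $\xi\in T_{f(z)}N$. If $\gamma$ is a geodesic from $f(z)$, then $c(t)=\exp_z(tL_z\gamma'(0))$ is the only geodesic from $z$ with $f\circ c=\gamma$, and $c'(t)=L_{c(t)}\gamma'(t)$.
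\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $\gamma(t)=\exp_{f(z)}t\xi$. Choose $z_\pm\in Z$ over $\gamma(\pm\ell)$ with $d(z,z_\pm)=\ell$. Since $d(z_-,z_+)\ge2\ell$, segments from $z$ to $z_\pm$ form a minimal geodesic $c:[-\ell,\ell]\to M$, and $f\circ c=\gamma$. For the moment, define $L_z\xi:=c'(0)$.

Suppose that $0<t\le\ell$, $f(y)=\gamma(t)$ and $d(z,y)=t$. Then $d(z_-,y)\ge\ell+t$, so that $y=c(t)$. The same argument applies for negative $t$. This has three consequences. First, the lift is unique, and $L_z(-\xi)=-L_z\xi$. Second, $c$ lies in $Z$, by tightness. Third, $L_z\xi$ is continuous in $(z,\xi)$, since limits of lifts are lifts. Applying uniqueness at the points $c(t)$, we see that the complete extension of $c$ stays in $Z$, lies over $\gamma$, and satisfies $c'(t)=L_{c(t)}\gamma'(t)$.

For small $w\in T_zM$, write $f(\exp_zw)=\exp_{f(z)}\eta$ with $|\eta|\le|w|$. We expand the two inequalities
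\[
d(\exp_{f(z)}\eta,\gamma(\pm\ell))\le d(\exp_zw,z_\pm)
\]
to first order. The distance functions involved are smooth near $f(z)$ and $z$, and we get
\[
\la\eta,\xi\ra=\la w,L_z\xi\ra+O(|w|^2).
\]
Letting $\xi$ run through an orthonormal basis shows that $f$ is differentiable at $z$. The same formula then gives $(df_z)^*\xi=L_z\xi$ for every unit vector $\xi$.
\end{proof}

We put $H_z:=L_z(T_{f(z)}N)$, so that $\ker df_z=H_z^\perp$. From now on, we fix a horizontal geodesic $c:\R\to Z$ and set $\gamma:=f\circ c$. We abbreviate $L_t:=L_{c(t)}$, $H_t:=H_{c(t)}$ and $RV:=R(V,c')c'$. A field $V$ along $c$ is {\em vertical} if $df(V)\equiv0$.

Let $a=t_0<\dots<t_m=b$ be a partition of mesh at most $\ell$. For a continuous, piecewise smooth field $V$ along $c|_{[a,b]}$, let $\widehat V$ be the broken Jacobi field along $\gamma$ with $\widehat V(t_j)=df(V(t_j))$. We define a symmetric bilinear form
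\[
Q(V,W):=I_M(V,W)-I_N(\widehat V,\widehat W).
\]
Here $I_M(V,W)=\int_a^b(\la V',W'\ra-\la RV,W\ra)\,dt$ is the index form of $c$, and $I_N$ is that of $\gamma$.

A Jacobi field $K$ along $c$ is a {\em limit field} if there are numbers $s_i\downarrow0$ and horizontal geodesics $c_i$ over $\gamma$ such that, on each compact interval and for large $i$,
\[
c_i=\exp_c(s_iK_i),\qquad K_i\to K\ \text{ in }C^1.
\]
Limit fields are vertical and satisfy $K(t)\in C_{c(t)}$. The zero field is a limit field.

The next lemma is proved by exchanging the ends of two geodesics, a device familiar from Aubry--Mather theory (cf.\ \cite{Ma}).

\begin{lemma}\label{index}
Let $K$ be a limit field. If $V(a)=0$ and $V(b)=K(b)$, then
\[
Q(V,V)\ge\la K(b),K'(b)\ra.
\]
In particular, $Q$ is positive semi-definite on fields vanishing at $a$ and $b$.
\end{lemma}

\begin{proof}
Write $\cE(\alpha)=\int_a^b|\alpha'|^2dt$. The variation formulas give
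\begin{equation}\label{energy}
\cE(\exp_csW)=b-a+2s\big[\la W,c'\ra\big]_a^b+s^2I_M(W,W)+o(s^2),
\end{equation}
uniformly for $W$ bounded in the piecewise $C^1$ norm. Put
\[
V_i:=V+\frac{t-a}{b-a}(K_i-K),\qquad
\alpha_i:=\exp_c(s_iV_i),\qquad\beta_i:=\exp_c(s_i(K_i-V_i)).
\]
Then $\alpha_i$ joins $c(a)$ to $c_i(b)$, and $\beta_i$ joins $c_i(a)$ to $c(b)$. Apply (\ref{energy}) to $\alpha_i$, $\beta_i$ and $c_i$, and use $\cE(c_i)=b-a$. The linear terms cancel, and we obtain
\begin{equation}\label{upper}
\cE(\alpha_i)+\cE(\beta_i)=2(b-a)+2s_i^2\big(I_M(V,V)-I_M(V,K)\big)+o(s_i^2).
\end{equation}

On the other hand, consider the function
\[
e(q_1,\dots,q_{m-1}):=\sum_{j=1}^m\frac{d(q_{j-1},q_j)^2}{t_j-t_{j-1}},\qquad q_0=\gamma(a),\quad q_m=\gamma(b).
\]
It is smooth near $(\gamma(t_j))_j$ and has a critical point there. Its quadratic term is $I_N$ on broken Jacobi fields. The curves $f\circ\alpha_i$ and $f\circ\beta_i$ both join $\gamma(a)$ to $\gamma(b)$. By Lemma \ref{lift}, their values at $t_j$ are $\exp_{\gamma(t_j)}(\pm s_i\widehat V(t_j)+o(s_i))$. Since $f$ is short, the energies of $\alpha_i$ and $\beta_i$ are bounded below by the corresponding values of $e$. Hence each is at least
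\[
b-a+s_i^2I_N(\widehat V,\widehat V)+o(s_i^2).
\]
Comparing with (\ref{upper}), we get $Q(V,V)\ge I_M(V,K)=\la K(b),K'(b)\ra$.
\end{proof}

We call a Jacobi field $J$ along $c$ {\em basic at} $\tau$ if $J(\tau)=0$ and $J'(\tau)=L_\tau\xi$ for some $\xi$. It is the variation field of
\begin{equation}\label{fan}
(t,s)\longmapsto\exp_{c(\tau)}\big((t-\tau)L_\tau(\gamma'(\tau)+s\xi)\big),
\end{equation}
which takes values in $Z$. By (\ref{exp}), $\bar J:=df(J)$ is the Jacobi field along $\gamma$ with $\bar J(\tau)=0$ and $\bar J'(\tau)=\xi$.

Let $\cJ$ be the span of all basic fields, for all $\tau\in\R$, and let $\cJ_0\subset\cJ$ be the subspace of vertical fields. The Jacobi fields along $\gamma$ that vanish at $0$ or at $\ell$ span all Jacobi fields along $\gamma$. Hence
\begin{equation}\label{dim}
\dim\cJ_0=\dim\cJ-2k.
\end{equation}
For each $J\in\cJ$ and each vertical Jacobi field $K$, we have
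\begin{equation}\label{omega}
\la J',K\ra=\la J,K'\ra.
\end{equation}
Indeed, the difference is constant, and it vanishes at $\tau$ if $J$ is basic at $\tau$.

Fix a finite set $\Theta\subset\R$ such that the fields basic at points of $\Theta$ span $\cJ$. {\em From now on, $\Theta\subset(a,b)$ and the partition contains $\Theta$.}

\begin{lemma}\label{key}{\bf (Key Lemma)}
For each $K\in\cJ_0$ there is a field $K^\sharp$ along $c|_{[a,b]}$ which vanishes near $a$, equals $K$ near $b$, and satisfies
\begin{equation}\label{sharp}
Q(K^\sharp,W)=\la K'(b),W(b)\ra\qquad\text{for all }W.
\end{equation}
Each value $K^\sharp(t)$ is the value at $t$ of a field in $\cJ$.
\end{lemma}

\begin{proof}
Let $J$ be basic at $\tau\in\Theta$, with $J'(\tau)=L_\tau\xi$. Let $J^+$ be the field equal to $0$ on $[a,\tau]$ and to $J$ on $[\tau,b]$. Then $\widehat{J^+}$ is obtained from $\bar J$ in the same way. Integration by parts gives
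\begin{align*}
I_M(J^+,W)&=\la J'(b),W(b)\ra-\la L_\tau\xi,W(\tau)\ra,\\
I_N(\widehat{J^+},\widehat W)&=\la\bar J'(b),\widehat W(b)\ra-\la\xi,df(W(\tau))\ra.
\end{align*}
The last terms agree, since $L_\tau$ is the adjoint of $df$. Now write $K=\sum J_i$, with each $J_i$ basic at a point of $\Theta$, and put $K^\sharp:=\sum J_i^+$. As $\sum\bar J_i=0$, we obtain (\ref{sharp}).
\end{proof}

\section{Parallel Normal Theorem}\label{sec:normal}

\subsection{The Bundle Spanned by the Basic Fields}

Put $E_t:=\{J(t)\mid J\in\cJ\}$. This space takes over the role of the tangent space of a dual leaf in \cite{W}.

\begin{lemma}\label{bundle}
The spaces $E_t$ form a smooth bundle $E$ along $c$, and $H_t\subset E_t$. Evaluation at $t$ is an isomorphism from $\cJ_0$ onto $E_t\cap H_t^\perp$. If $Y$ is a smooth section of $E^\perp$, then $Y'$ is vertical.
\end{lemma}

\begin{proof}
Suppose that $K\in\cJ_0$ and $K(\tau)=0$. Take $a<\tau<b$, and let $K^+$ equal $0$ on $[a,\tau]$ and $K$ on $[\tau,b]$. The field $V:=K^+-K^\sharp$ vanishes at $a$ and $b$. Since $K^+$ is vertical, (\ref{sharp}) gives
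\[
Q(V,W)=-\la K'(\tau),W(\tau)\ra\qquad\text{for all }W.
\]
By (\ref{omega}), $K'(\tau)\perp E_\tau$. As $V(\tau)\in E_\tau$, we have $Q(V,V)=0$. A null vector of a semi-definite form lies in its kernel. So, by Lemma \ref{index}, $Q(V,W)=0$ for all $W$ vanishing at $a$ and $b$. Thus $K'(\tau)=0$, and $K=0$.

Next, let $J\in\cJ$ vanish at $\tau$. Subtract the field basic at $\tau$ that has the same image under $df$. The result lies in $\cJ_0$ and vanishes at $\tau$, so it is zero. Hence the kernel of evaluation $\cJ\to E_\tau$ has dimension exactly $k$ for every $\tau$. Therefore $E$ is a smooth bundle of rank $\dim\cJ-k$.

If $J$ is basic at $\tau$ with $J'(\tau)=L_\tau\xi$, then $B(t):=J(t)/(t-\tau)$ is a smooth section of $E$ with
\[
B(\tau)=L_\tau\xi,\qquad B'(\tau)=\tfrac12J''(\tau)=0.
\]
This shows that $H_\tau\subset E_\tau$. Differentiating $\la Y,B\ra=0$ gives $Y'(\tau)\perp H_\tau$. Finally, the injection $\cJ_0\to E_\tau\cap H_\tau^\perp$ is onto by (\ref{dim}).
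\end{proof}

The computation in the next proof is an index form version of Wilking's transversal Jacobi equation \cite{W}. Key Lemma is what allows us to use it in the absence of a submersion.

\begin{lemma}\label{parallel}
The bundle $E$ is parallel along $c$, and $R=0$ on $E^\perp$.
\end{lemma}

\begin{proof}
Let $Y$ be a unit section of $E^\perp$ that is parallel for the induced connection on $E^\perp$. By Lemma \ref{bundle}, $Y'(t)\in E_t\cap H_t^\perp$. Let $\chi$ be a smooth function with compact support, and take $(a,b)$ to contain its support. By Lemma \ref{bundle} again, there is a smooth curve $t\mapsto K_t$ in $\cJ_0$ with $K_a=0$, whose derivative $\dot K_t\in\cJ_0$ satisfies
\[
U(t):=\dot K_t(t)=-2\chi(t)Y'(t).
\]
Put $W(t):=K_t(t)$ and $D(t):=K_t'(t)$. Then
\[
W'=U+D,\qquad D'=-RW+\dot K_t'(t).
\]
By (\ref{omega}), $\la W,\dot K_t'(t)\ra=\la D,U\ra$. Since $Y$ is orthogonal to all fields in $\cJ$, we also have $\la Y,\dot K_t'(t)\ra=-\la Y',U\ra$. Consequently,
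\begin{align*}
|W'|^2-\la RW,W\ra&=|U|^2+\la W,D\ra',\\
\la(\chi Y)',W'\ra-\la RW,\chi Y\ra&=2\chi\la Y',U\ra+\la\chi Y,D\ra'.
\end{align*}
The field $V:=\chi Y+W$ is vertical, vanishes near $a$, and equals $K:=K_b$ near $b$. Substituting $U=-2\chi Y'$, we find
\[
Q(V,V)=\int_a^b\Big(\chi'^2-\chi^2\big(\la RY,Y\ra+3|Y'|^2\big)\Big)dt+\la K(b),K'(b)\ra.
\]
The field $V-K^\sharp$ vanishes at $a$ and $b$. By Lemma \ref{index} and (\ref{sharp}),
\[
0\le Q(V-K^\sharp,V-K^\sharp)=Q(V,V)-\la K(b),K'(b)\ra.
\]
Thus
\[
\int_\R\chi^2\big(\la RY,Y\ra+3|Y'|^2\big)\,dt\le\int_\R\chi'^2\,dt.
\]
We can take $\chi=1$ on any given interval while making the right side arbitrarily small. Since $R$ is self-adjoint and non-negative, it follows that $Y'=0$ and $RY=0$. Such sections $Y$ span $E^\perp$.
\end{proof}

\subsection{Transport of Normal Vectors}

\begin{lemma}\label{split}
Each limit field $K$ is the sum of a field in $\cJ_0$ and a parallel section of $E^\perp$. In particular, a non-zero limit field has no zeros.
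\end{lemma}

\begin{proof}
Let $K_0$ and $K_1$ be the components of $K$ in $E$ and $E^\perp$. By Lemma \ref{parallel}, both are Jacobi fields, and $K_1''=0$. Both are vertical, because $H_t\subset E_t$.

Choose $J\in\cJ_0$ with $J(0)=K_0(0)$. The vector $(K_0-J)'(0)$ lies in $E_0$, since $E$ is parallel. It is also orthogonal to $E_0$, by (\ref{omega}). Hence $K_0=J\in\cJ_0$.

Let $Y$ be the parallel field with $Y(b)=K_1(b)$, and apply Lemma \ref{index} to
\[
V:=K_0^\sharp+\frac{t-a}{b-a}\,Y.
\]
Using (\ref{sharp}) and $K_0'\perp Y$, we obtain
\[
\la K_0,K_0'\ra(b)+\frac{|K_1(b)|^2}{b-a}=Q(V,V)\ge\la K_0,K_0'\ra(b)+\la K_1,K_1'\ra(b).
\]
Letting $a\to-\infty$ gives $\la K_1,K_1'\ra(b)\le0$ for all large $b$. This expression is an affine function of $b$ with slope $|K_1'|^2$, so $K_1'=0$. The last assertion now follows from Lemma \ref{bundle}.
\end{proof}

\begin{theorem}\label{PNT}{\bf (Parallel Normal Theorem)}
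Let $\nu(t)$ be a parallel field along a horizontal geodesic $c$. If $\nu(0)$ is normal to $Z$, then $\nu(t)$ is normal to $Z$ and $R(\nu,c')c'=0$ for all $t$.
\end{theorem}

\begin{proof}
We first show that $\nu(0)\perp E_0$. Let $J$ be a basic field. Setting $t=0$ in (\ref{fan}) gives a smooth curve $z(s)$ in $Z$ with $z(0)=c(0)$ and $z'(0)=J(0)$. For small $s$, the point
\[
\tilde z(s):=\exp_{z(s)}\Big(L_{z(s)}\exp_{f(z(s))}^{-1}\gamma(0)\Big)
\]
lies in $Z$ over $\gamma(0)$. Since $L$ is continuous, $\tilde z$ is differentiable at $s=0$, with derivative $v:=J(0)-L_0\bar J(0)$. Hence both $v$ and $-v$ lie in $C_{c(0)}$, and $\nu(0)\perp v$. Together with $\nu(0)\perp H_0$, this gives $\nu(0)\perp J(0)$.

By Lemma \ref{parallel}, $\nu$ is a section of $E^\perp$. So $\nu(t)\perp H_t$ and $R\nu=0$.

It remains to test $\nu(\tau)$ against a unit vector $v\in C_{c(\tau)}$. Choose points $z_i\in Z$ over $\gamma(\tau)$ that tend to $c(\tau)$ from the direction $v$. Let $c_i$ be the horizontal geodesic over $\gamma$ with $c_i(\tau)=z_i$, and let $s_i$ be the distance between $c_i'(\tau)$ and $c'(\tau)$ in $TM$. By Lemma \ref{lift}, $s_i\to0$. Geodesics depend smoothly on their initial data, so a subsequence defines a non-zero limit field $K$ with $K(\tau)=\lambda v$, $\lambda\ge0$. By Lemma \ref{split}, $\lambda>0$ and $\la K,\nu\ra$ is constant. Since $K(0)\in C_{c(0)}$,
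\[
\lambda\la v,\nu(\tau)\ra=\la K(0),\nu(0)\ra\le0.\qedhere
\]
\end{proof}

\section{Applications of Main Theorem}\label{sec:app}

\subsection{Proof of Partial Answer to the Conjectures}

Let $X$ be a complete non-compact finite-dimensional Alexandrov space of non-negative curvature without boundary. Let $S$ be its soul and $P:X\to S$ the Sharafutdinov retraction. We use the following standard facts about their construction (see \cite[Section 6]{P1} and \cite[Section 2]{Pt}).

\begin{enumerate}
\item[(S1)] The construction starts from a proper convex $1$-Lipschitz function $u$, the supremum of the Busemann functions of the rays from a point. We normalize it by $\min u=0$. The soul is a compact convex subset of $u^{-1}(0)$. From each $y\in X$ there is an {\em ascending ray}, that is, a ray $c$ with $u(c(s))=u(y)+s$.
\item[(S2)] The gradient flow $\Phi_T$ of $-u$ consists of short maps. It satisfies $P\circ\Phi_T=P$ and $u(\Phi_T(y))\le d(y,S)^2/2T$. A geodesic along which $u$ decreases at unit rate is a flow line.
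\item[(S3)] Each $\Phi_T$ is surjective. Indeed, it is properly homotopic to the identity, and a space without boundary has a fundamental class mod $2$ (see \cite{GP} and \cite[Section 2.2]{Pt}).
\end{enumerate}

The next two lemmas are forms of the flat strip theorem of \cite{CG}, which was extended to Alexandrov spaces by Yamaguchi \cite{Y}. We include their short proofs.

\begin{lemma}\label{pyth}
Let $\sigma:[-\delta,l]\to X$, $0<\delta\le l$, be a curve that is a minimal geodesic on $[-\delta,\delta]$ and on $[0,l]$, and along which $u$ is constant. If $c$ is an ascending ray from $\sigma(0)$, then
\[
d(\sigma(t),c(s))^2=t^2+s^2\qquad\text{for all }t\in[-\delta,l],\ s\ge0.
\]
\end{lemma}

\begin{proof}
The function $s\mapsto d(\sigma(t),c(s))^2-s^2$ is concave by the Toponogov comparison. It is non-negative on $[0,\infty)$, since $u$ is $1$-Lipschitz. Hence it is non-decreasing, and so is at least $t^2$. Thus $c$ makes an angle of at least $\pi/2$ with each half of $\sigma$. The two angles add up to $\pi$, so both equal $\pi/2$. The hinge comparison gives the opposite inequality.
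\end{proof}

\begin{lemma}\label{rays}
If $S$ is a Riemannian manifold, then for each $t>0$ the set
\[
A_t:=\{y\in X\mid u(y)=d(y,S)=t\}
\]
is tight for $P$.
\end{lemma}

\begin{proof}
The set $A_t$ is compact, and it is non-empty by (S1). Let $y\in A_t$, and let $x\in S$ be a nearest point. A segment from $x$ to $y$, followed by an ascending ray from $y$, is an ascending ray $c$ with $c(t)=y$. By (S2), $P(y)=x$.

Let $x'\in S$ with $l:=d(x,x')>0$. Geodesics of $S$ extend, so Lemma \ref{pyth} gives $d(x',c(s))=\sqrt{l^2+s^2}$. Fix $T>t$. By the first variation formula, some segment from $c(T)$ to $x'$ makes with $c|_{[0,T]}$ the angle whose cosine is $T/\sqrt{l^2+T^2}$. Let $y_T$ be the point of this segment at distance $(1-t/T)\sqrt{l^2+T^2}$ from $c(T)$. By the hinge comparison,
\[
d(y,y_T)\le(1-t/T)\,l.
\]
Moreover, as $T\to\infty$,
\[
d(x',y_T)\to t,\qquad u(y_T)\ge T-(1-t/T)\sqrt{l^2+T^2}\to t.
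\]
So a limit point $y'$ of $y_T$ lies in $A_t$, and satisfies $P(y')=x'$ and $d(y,y')\le l$. Equality holds because $P$ is short.
\end{proof}

\begin{theorem}\label{soul}
Suppose that $X$ has a Riemannian cylindrical end and that $S$ is a Riemannian manifold. Then $P$ is a submetry. If the curvature of $X$ has a positive lower bound on a non-empty open set, then $S$ is a point.
\end{theorem}

\begin{proof}
We may assume $\dim S\ge1$, and we take $N=S$. We claim that each $y\in X$ with $u(y)>0$ lies in a tight set for $P$.

By (S3), there are points $y_i$ with $\Phi_i(y_i)=y$. By (S2), they tend to infinity. Let $x_0\in S$ be a point whose distance spheres have bounded diameter, and put $t_i:=d(x_0,y_i)$. Each point of $A_{t_i}$ is within $\operatorname{diam}S$ of the sphere of radius $t_i$ around $x_0$. Hence $A_{t_i}$ lies in a ball of fixed radius around $y_i$.

After passing to a subsequence, $(X,y_i)$ converges to a pointed Riemannian manifold $(M,y_\infty)$ of non-negative curvature. We may also assume that $A_{t_i}$ converges to a compact set $Z\subset M$, and that the short maps $\Phi_i:(X,y_i)\to(X,y)$ converge to a short map
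\[
\Psi:(M,y_\infty)\longrightarrow(X,y).
\]
Then $f:=P\circ\Psi$ is the limit of the maps $P\circ\Phi_i=P$. By Lemma \ref{rays}, $Z$ is tight for $f$. By Theorem \ref{main}, so is $Z_r$ for $r:=d(y_\infty,Z)$. Since $\Psi$ and $P$ are short, $\Psi(Z_r)$ is tight for $P$. It contains $y$, which proves the claim.

By (S1), the set $\{u>0\}$ is dense. Passing to limits, we find for all $y\in X$ and $q\in S$ a point $y'$ over $q$ with $d(y,y')=d(P(y),q)$. Thus $P$ is a submetry.

Finally, suppose that the curvature is at least $\kappa>0$ on a non-empty open set. Take a point $y$ of this set with $u(y)>0$, a tight set $A\ni y$, and a geodesic $\gamma:\R\to S$ from $P(y)$. There are points $z_j\in A$ over $\gamma(j\ell)$, $j\in\mathbb Z$, with $z_0=y$ and $d(z_j,z_{j+1})=\ell$. Since $d(z_{j-1},z_{j+1})=2\ell$, segments joining consecutive points form a locally minimal geodesic $\sigma:\R\to X$. The function $u\circ\sigma$ is convex and bounded, and hence constant. By Lemma \ref{pyth}, there are arbitrarily small right-angled hinges at $y$ that satisfy the Pythagorean identity. This contradicts the hinge comparison for curvature at least $\kappa$.
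\end{proof}

\begin{remark}\label{limit}
The bound on the distance spheres keeps $y_i$ near $A_{t_i}$, so that the tight set survives in the limit. Smoothness of $S$ and of the limit is needed in order to apply Theorem \ref{main}. We do not know whether that theorem holds when $M$ is an Alexandrov space, since the step size in Lemma \ref{step} depends on an upper curvature bound.
\end{remark}

\subsection{Proof of Stable Norm Theorem}

\begin{theorem}\label{stable}
Let $M$ be closed, $N$ oriented, and $f:M\to N$ short. If $\|f_*a\|=\|a\|$ for some non-zero $a\in H_k(M;\R)$, then $f$ is a Riemannian submersion.
\end{theorem}

\begin{proof}
Let $\Omega$ be the volume form of $N$. After a change of sign, the assumption reads $\la\Omega,f_*a\ra=\|a\|$. Let $T=\vec T\mu$ be a closed current of least mass in $a$, where $\mu$ is a measure and $\vec T$ has mass norm one. By Theorem \ref{main}, it suffices to show that $Z:=\operatorname{supp}\mu$ is tight.

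Choose smooth maps $f_j\to f$ that are $(1+\ve_j)$-Lipschitz, with $\ve_j\to0$ (cf.\ \cite{GW}). The functions $\la\vec T,f_j^*\Omega\ra$ are at most $(1+\ve_j)^k$, and their integrals equal $\mu(M)$ for large $j$. So they converge to $1$ in $L^1(\mu)$. Let $\phi$ be a smooth function on $M$ and $B$ a smooth vector field on $N$. Then $T(d(\phi\,f_j^*\iota_B\Omega))=0$, and letting $j\to\infty$ gives
\begin{equation}\label{flux}
\Big|\int_M\phi\,(\dv B)\circ f\,d\mu\Big|\le\int_M|\nabla\phi|\,|B|\circ f\,d\mu.
\end{equation}

Let $z\in Z$, $q\in N$, $l:=d(f(z),q)$ and $\ve>0$. Choose a smooth vector field $\xi$ on $N$ with $|\xi|\le1$ whose flow carries $f(z)$ to $q$ in time $l$. Let $\theta_t\ge0$ be a smooth solution of
\[
\partial_t\theta_t=-\dv(\theta_t\xi),\qquad\theta_0(f(z))>0.
\]
We take the support of $\theta_0$ so small that $\theta_l$ is supported within $\ve$ of $q$.

Next, choose a smooth function $w$ on $M$ with $|w-d(z,\cdot)|\le\ve$ and $|\nabla w|\le1+\ve$. Let $\psi$ be a smooth non-increasing function equal to $1$ on $(-\infty,\ve]$ and to $0$ on $[2\ve,\infty)$. Then $\phi_t:=\psi(w-(1+\ve)t)$ satisfies $\partial_t\phi_t\ge|\nabla\phi_t|$. By (\ref{flux}),
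\[
\frac{d}{dt}\int_M\phi_t\,(\theta_t\circ f)\,d\mu\ge\int_M\big(\partial_t\phi_t-|\nabla\phi_t|\big)(\theta_t\circ f)\,d\mu\ge0.
\]
The integral on the left is positive at $t=0$, and hence at $t=l$. So there is $z'\in Z$ with
\[
d(f(z'),q)\le\ve,\qquad d(z,z')\le(1+\ve)l+3\ve.
\]
Letting $\ve\to0$ shows that $Z$ is tight.
\end{proof}

\end{document}
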